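\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\Build}{\textnormal{\textsc{Build}}}
\newcommand{\Exchange}{\textnormal{\textsc{Exchange}}}
\newcommand{\Compact}{\textnormal{\textsc{Compact}}}

\begin{document}

\title{Nearly Optimal Tradeoffs for Fully-Dynamic Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fully-dynamic sorting, elements are inserted into and deleted from an array of $n$ cells. The goal is to keep the total difference between neighboring elements small while moving few elements. Azar, Bhore, Dey, Panigrahi, Vardi, and Zhang gave an $O(\log^2 n)$-competitive algorithm with $O(\log^4 n)$ amortized recourse, and asked for the optimal tradeoff. We determine this tradeoff up to $O(\log\log n)$ factors everywhere, and up to constant factors outside a poly-logarithmic window:
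\begin{enumerate}
\item We give a deterministic algorithm whose competitive ratio and amortized recourse are both $O(\log n\log\log n)$. At least one of the two must be $\Omega(\log n)$, even with randomization.
\item For fixed $\delta>0$ and recourse $\log^{1+\delta}n\le\rho\le n$, the optimal competitive ratio is $\Theta(\log n/\log\rho)$. Hence a constant ratio requires polynomial recourse, which answers a question of Azar et al.\ in the negative.
\item For competitive ratio $\log^{3+\delta}n\le C\le n$, the optimal amortized recourse is $\Theta(\log n/\log C)$.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Keeping a full array sorted is expensive, since replacing one element may shift all the others. It is therefore natural to ask how much movement can be saved if the array only has to be approximately sorted.

The \emph{online sorting} problem of Aamand et al.~\cite{AABK23} measures disorder by adding up the absolute differences between neighboring elements. Azar et al.~\cite{ABD26} recently introduced its \emph{fully-dynamic} version, in which elements both arrive and depart, and the algorithm pays one unit of \emph{recourse} for each element it moves. For an array of exactly $n$ cells, they obtained competitive ratio $O(\log^2 n)$ with amortized recourse $O(\log^4 n)$. They also proved that a deterministic $C$-competitive algorithm needs recourse $\Omega(\log n/(\log C+\sqrt{\log n}))$. To our knowledge, these are the best previous bounds. They leave open the following questions, both raised in~\cite{ABD26}:
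\begin{quote}
\emph{Which pairs of competitive ratio and recourse are achievable without extra space? In particular, does poly-logarithmic recourse suffice for a constant ratio?}
\end{quote}

\subsection{Our Results}

\paragraph{Upper Bound.}
Our main algorithm improves both bounds of~\cite{ABD26} at once, in the same model.

\begin{theorem}\label{thm:main}
Let $2\le b\le n$ be an integer, and let $\gamma=1+\frac{\log\log n}{\log b}$. Fully-dynamic sorting in an array of size $n$ has deterministic algorithms with
\begin{enumerate}[(i)]
\item competitive ratio $O(\gamma\log_b n)$ and amortized recourse $O(b^2\gamma\log_b n)$;
\item competitive ratio $O(b\gamma\log n)$ and amortized recourse $O(\gamma\log n)$.
\end{enumerate}
In particular, for $b=2$ the ratio and the recourse are both $O(\log n\log\log n)$.
\end{theorem}

Taking $b=\lceil 2^{\sqrt{\log\log n}}\rceil$ in (i) gives ratio $O(\log n)$ with recourse $\log^{1+o(1)}n$.

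\paragraph{Lower Bound.}
Throughout, bounds $C$ on the ratio and $\rho$ on the recourse are at least $1$. Define
\[
\Phi(C,\rho)=\min\{C,\rho\}\cdot\log\frac{2\max\{C,\rho\}}{\min\{C,\rho\}}.
\]

\begin{theorem}\label{thm:lower}
Every $C$-competitive algorithm for fully-dynamic sorting in an array of size $n$ with amortized recourse $\rho$ satisfies $\Phi(C,\rho)=\Omega(\log n)$. This holds even for randomized algorithms whose guarantees are in expectation and which know the updates in advance.
\end{theorem}

Thus $\max\{C,\rho\}=\Omega(\log n)$. Moreover, a constant ratio $C$ forces recourse $n^{\Omega(1/C)}$, where the previous bound was $\Omega(\sqrt{\log n})$.

\paragraph{The Tradeoff.}
A second algorithm matches the lower bound when the recourse is small.

\begin{theorem}\label{thm:lowrec}
Fix $\delta>0$. For $\log^{3+\delta}n\le C\le n$, fully-dynamic sorting in an array of size $n$ has a deterministic $O(C)$-competitive algorithm with amortized recourse $O(\log n/\log C)$.
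\end{theorem}

\begin{corollary}\label{cor:tradeoff}
Fix $\delta>0$. The following hold for both deterministic and randomized algorithms.
\begin{enumerate}[(a)]
\item For $\log^{1+\delta}n\le\rho\le n$, the best ratio achievable with recourse $O(\rho)$ is $\Theta(\log n/\log\rho)$.
\item For $\log^{3+\delta}n\le C\le n$, the best recourse achievable with ratio $O(C)$ is $\Theta(\log n/\log C)$.
\item Whenever $\Phi(C,\rho)=\Omega(\log n)$, ratio $O(C\log\log n)$ and recourse $O(\rho\log\log n)$ are achievable together.
\end{enumerate}
\end{corollary}

So if either parameter may be poly-logarithmic, the best possible value of the other is $\Theta(\log n/\log\log n)$. We do not know whether the $\log\log n$ factors in (c) can always be removed.

\subsection{Our Techniques}

\paragraph{Upper Bounds (Theorems~\ref{thm:main} and~\ref{thm:lowrec}).}
Like~\cite{ABD26}, we carry the hole left by a deletion toward one end of the array and insert the next element there. We do so through a tree of value ranges. Each node sets aside a sparse sorted sample of its elements, called \emph{tokens}, and uses them to fill the holes that its children produce. A subsequence of a sorted list is sorted, so this creates little disorder however the deletions alternate among the children. When the tokens run out, we recover them by moving other elements in bulk. The sample has inverse poly-logarithmic density, so these bulk moves have only $O(\log\log n)$ different scales.

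New elements go to a single area shared by the whole tree, which is managed by the logarithmic method. Giving each of its $O(\log n)$ runs a separate tree would multiply the cost by $\log n$. Instead, a node that is rebuilt takes over the cells that its subtree holds in this area. Along a root-to-leaf path, different nodes then own cells from disjoint time intervals. As a result, the number of runs and the depth of the tree are added rather than multiplied.

\paragraph{Lower Bound (Theorem~\ref{thm:lower}).}
We delete values in an order in which any $t$ consecutive ones are $\Omega(1/t)$ apart, and replace each by the value $2$. Consider the arrays before and after $t$ such steps. The neighboring pairs at the changed cells must connect every deleted value to $2$. Roughly, this requires $\Omega(t)$ pairs with difference about $1/t$. Every time scale therefore contributes a constant to both the cost and the amortized recourse.

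\subsection{Related Work}

\paragraph{Online Sorting.}
With insertions only and no recourse, the optimal ratio is $\Theta(\sqrt n)$~\cite{AABK23,ABB24}. It drops to a poly-logarithm with $(1+\varepsilon)n$ cells~\cite{APV26}. For a known value range, \cite{ABD26} achieves ratio and recourse $O(\log\log n)$ if there are no deletions, or if there are $(1+\varepsilon)n$ cells. Theorem~\ref{thm:lower} applies to neither setting.

\paragraph{Dynamic Data Structures.}
We use the logarithmic method of Bentley and Saxe~\cite{BS80} and partial rebuilding~\cite{Ove83}. Our two merge schedules are standard, and correspond to the two block gadgets of~\cite{ABD26}. Shifting a list by moving its tail to its front goes back to the rotated lists of Munro and Suwanda~\cite{MS80} and Frederickson~\cite{Fre83}. We maintain tokens using list labeling~\cite{IKR81}, in the worst-case form due to Willard~\cite{Wil92}.

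\paragraph{Related Lower Bounds.}
Tradeoffs of the same shape as Theorem~\ref{thm:lower} are known for dynamization~\cite{BS80}, and for the weight and hop-diameter of spanning trees~\cite{DES08}. Summing over time scales along a well-spread update sequence is familiar from cell-probe lower bounds~\cite{FS89,PD06}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:intuition} explains the main idea on two lists. Section~\ref{sec:blocks} develops two building blocks, which Section~\ref{sec:tree} combines to prove Theorem~\ref{thm:main}. Theorems~\ref{thm:lower} and~\ref{thm:lowrec} are proved in Sections~\ref{sec:lower} and~\ref{sec:lowrec}. Two routine proofs, including that of Corollary~\ref{cor:tradeoff}, are in the appendix.

\section{Preliminaries}\label{sec:prelim}

The array has $n$ cells and holds at most $n$ real-valued elements. If $S=(x_1,\dots,x_k)$ lists them in array order, then $\cost(S)=\sum_j|x_{j+1}-x_j|$ and $\OPT(S)=\max S-\min S$. An algorithm is \emph{$C$-competitive} if $\cost(S)\le C\cdot\OPT(S)$ after every update. The \emph{recourse} of an update counts the stored elements whose cell it changes. Amortized recourse $\rho$ means that the first $t$ updates have total recourse at most $\rho t$, for every $t$. As in~\cite{ABD26}, computation and bookkeeping are free.

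Logarithms are base $2$ unless a base is shown. We assume that $n$ exceeds a large constant, since smaller arrays can be kept sorted. Equal values are ordered by arrival time.

\paragraph{Crossings.}
Given a threshold $z$, call an element \emph{low} if its value is at most $z$, and \emph{high} otherwise. Let $\cross_z(S)$ count the neighboring pairs of $S$ with one low and one high element. Then $\cost(S)=\int\cross_z(S)\,dz$, so at most $C$ crossings at every threshold implies $\cost(S)\le C\cdot\OPT(S)$. We use two immediate facts:
\begin{itemize}
\item Removing elements from a list does not increase $\cross_z$.
\item If lists $S_1,\dots,S_k$ are cut into $\pi$ intervals in total, and $S$ concatenates these intervals in any order, then
\begin{equation}\label{eq:cut}
\cross_z(S)\le\pi+\sum_{i}\cross_z(S_i).
\end{equation}
\end{itemize}

\paragraph{Reduction to Replacements.}
A \emph{replacement} removes one element from a full array and adds another. We use the following reduction from~\cite{ABD26}. Start with $n$ inactive placeholders. A deletion only marks its element inactive, and an insertion replaces some inactive element. The true array is a subsequence of the maintained one, so it inherits any bound on crossings. Hence it suffices to support replacements with few moves and with few crossings at every threshold.

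\paragraph{Merge Schedules.}
A \emph{schedule} maintains, after step $t$, a partition of $\{1,\dots,t\}$ into intervals called \emph{blocks}. At each step it forms a new last block from the new step and zero or more of the most recent blocks. It is a \emph{$(p,q)$-schedule}, where $p,q\ge1$, if there are never more than $p$ blocks, and the blocks formed in the first $t$ steps have total length at most $qt$ for every $t$.

\begin{lemma}\label{lem:schedule}
Let $b\ge2$ and $m\ge1$ be integers, and let $\ell=1+\lfloor\log_b m\rfloor$. For $m$ steps, there is an \emph{eager} $(\ell,b\ell)$-schedule and a \emph{lazy} $(b\ell,\ell)$-schedule.
\end{lemma}

\paragraph{List Labeling.}
The only outside result that we use without proof is the following.

\begin{theorem}[Willard~\cite{Wil92}]\label{thm:willard}
There is an integer constant $K\ge2$ such that, for every $M$, a deterministic algorithm keeps up to $\lfloor M/K\rfloor$ items in order in $M$ positions. An insertion at any place in the order moves $O(\log^2M)$ items in the worst case.
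\end{theorem}

\section{Intuition: Two Shrinking Lists}\label{sec:intuition}

Suppose that lists $L$ and $R$ are stored side by side, and that each can carry a hole to its own right end. We want to carry every hole to the right end of their union. A hole at the end of $L$ can be filled with the last element of $R$. But then $R$ ends in the middle of the array, and alternating deletions soon break it into many pieces.

Now append a sorted list $Z$ of $J$ tokens, and fill each hole with the last remaining token. For $J$ deletions the layout has the form
\[
L\mid Z'\mid R\mid Z''\mid Z''',
\]
where $Z',Z'',Z'''$ are subsequences of $Z$. Each deletion takes one move, and there are only $O(1)$ extra crossings. Afterwards, $O(J)$ moves return the tokens to the end and close the gaps with a few long intervals of $L$ and $R$. A merge schedule keeps the number of these intervals small over many such phases.

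The tokens are real elements, so they can be deleted too. We therefore draw each token from its own \emph{pool} of consecutive elements, any of which can substitute for it without disturbing the order of $Z$. Using up a pool takes many deletions, and these pay for moving some tokens to other pools.

\section{Junctions and Pools}\label{sec:blocks}

A \emph{slot} is a container for one element. When a slot changes position it carries its element along, at the price of one move. Crossings of a list of slots refer to their current contents.

\subsection{Junctions}

A \emph{junction} stores several shrinking lists without gaps. It never looks at the contents of its slots, so these may change freely.

\begin{lemma}[Junction lemma]\label{lem:junction}
Let $\Lambda_1,\dots,\Lambda_k,Z$ be disjoint lists of slots, with $|Z|=J\ge0$. At most $T$ requests arrive online, each discarding the last slot of some $\Lambda_i$. Given a $(p,q)$-schedule for at least $\lfloor T/(J+1)\rfloor$ steps, we can maintain an ordering $\Lambda$ of the surviving slots, initially $\Lambda_1\cdots\Lambda_kZ$, with the following properties.
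\begin{enumerate}[(a)]
\item The first $t$ requests cause $O(qt)$ changes of position.
\item At all times, $\Lambda$ is obtained by cutting the current lists $\Lambda_1,\dots,\Lambda_k$ and $k+1$ subsequences of $Z$ into $O(kp)$ intervals in total, and concatenating them.
\item If initially $|\Lambda_k|\ge T$, then no slot of $\Lambda_1,\dots,\Lambda_{k-1}$ ever changes position.
\end{enumerate}
\end{lemma}

\paragraph{The \Compact\ operation.}
Let $H$ be a list and $D$ a set of its slots. Call the last $|D|$ positions of $H$ the \emph{tail}, and the others the \emph{head}. The list $\Compact(H,D)$ is obtained by moving the tail slots outside $D$, in order, to the head positions occupied by $D$, and then dropping the tail. This moves at most $|D|$ slots.

\begin{claim}\label{cl:compact}
Suppose that $H$ is a concatenation of $\pi$ intervals of $\Lambda_1,\dots,\Lambda_k$, and that $D$ consists of one suffix of each $\Lambda_i$. Then $\Compact(H,D)$ is a concatenation of at most $\pi+k+1$ such intervals.
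\end{claim}

\begin{proof}
Cut $H$ further at the start of each suffix and at the start of the tail. This gives at most $\pi+k+1$ intervals. Each is inside or outside $D$, and is in the head or in the tail. Filling one discarded head interval needs at most one more cut in the tail, and that discarded interval disappears. So the count does not grow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
Group the requests into \emph{phases} of $J+1$, and treat each completed phase as a step of the schedule. Let $B_1,\dots,B_r$ be its current blocks, and let $D_j$ be the set of slots discarded during $B_j$. Let $H_0$ be the initial list $\Lambda_1\cdots\Lambda_k$, and define $H_j=\Compact(H_{j-1},D_j)$.

Between phases we keep $\Lambda=H_rZ$. Each of the first $J$ requests of a phase is served by moving the last slot of $\Lambda$, which belongs to $Z$, to the position of the discarded slot. At the final request of the phase we advance the schedule and restore the form $H_rZ$.

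For (a), slots of $Z$ move at most $2t$ times in total. Suppose a phase ends and forms a block of length $m$. The old and new lists $H_r$ both arise from the list for the preceding blocks, by compactions that discard at most $m(J+1)$ slots. So at most $2m(J+1)$ slots outside $Z$ change position. These block lengths sum to at most $qt/(J+1)$.

For (b), Claim~\ref{cl:compact} shows that $H_r$ consists of at most $k+p(k+1)$ intervals of the lists $\Lambda_i$ as they were at the start of the phase. During the phase, a suffix of each $\Lambda_i$ is overwritten by slots of $Z$. Both lists are consumed from the back, so this suffix now holds a subsequence of $Z$. The unused prefix of $Z$ is one more subsequence. Cutting at the starts of the $k$ suffixes proves (b).

For (c), every tail lies within the last $T$ positions of $H_0$. The slots of $\Lambda_1,\dots,\Lambda_{k-1}$ start before these positions, so they never belong to a tail.
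\end{proof}

\subsection{Assigning Tokens to Pools}

\begin{lemma}\label{lem:pools}
Consider $M\ge2K$ pools in a fixed order, and let $J=\lfloor M/(2K)\rfloor$. Suppose that at most $J$ pools die, one at a time. We can maintain a strictly increasing assignment of $J$ tokens to live pools such that each death reassigns $O(\log^2M)$ tokens.
\end{lemma}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:willard} on $M$ positions, with one item per token and one dummy item per dead pool. There are at most $2J\le\lfloor M/K\rfloor$ items. The positions without a dummy are as numerous as the live pools. A token whose item is in the $i$th such position is assigned to the $i$th live pool.

When the $r$th live pool dies, insert a dummy after the tokens with $i<r$ and before those with $i\ge r$. Consider a token whose item does not move. Items keep their relative order, so the same old dummies precede it. Its index $i$ is therefore unchanged if $i<r$, and drops by one otherwise. It keeps its pool unless $i=r$, which holds for at most one token.
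\end{proof}

\section{Fully-Dynamic Sorting (Junction Trees)}\label{sec:tree}

We now prove Theorem~\ref{thm:main}. Fix an arity $2\le a\le n$ and a pool size $g=\lceil\kappa\log^3n\rceil$, where $\kappa$ is a large constant. Fix also a $(p,q)$-schedule for $g$ steps and a $(p',q')$-schedule for $n$ steps.

\subsection{Description of a Junction Tree}

\paragraph{Nodes and tapes.}
Each node $v$ has a \emph{range}, which is an interval in the order on elements, and a set $X_v$ of stored elements from this range. The range of the root is everything, and its set contains all $n$ elements. The ranges of the children of a node partition its range, from left to right.

Each node also has a list of slots $E_vP_v$, called its \emph{tape}. For the root, $E_v$ is empty and $P_v$ is a prefix of the array. The rest of the array is the \emph{annex}. For any other node, the slots of $P_v$ are placed by its parent, while the slots of $E_v$ lie in the annex. We say that $v$ \emph{owns} the slots of $E_v$.

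A leaf stores $X_v$ on its tape in sorted order. An internal node $v$ has children $v_1,\dots,v_a$ and lists of slots $Z_1,\dots,Z_a$. The elements in $Z_i$ are \emph{tokens} of $v$, and lie in the range of $v_i$. The set $X_v$ is the disjoint union of the tokens of $v$ and the sets $X_{v_i}$. The tape of $v$ is identified, position by position, with a list
\[
W_1W_2\cdots W_a,
\]
where $W_i$ is an ordering of the slots of $P_{v_i}$ and $Z_i$. Following these identifications upward gives the array cell of every slot. By induction, $X_v$ fills exactly $P_v$ and the annex slots owned in the subtree of $v$.

\paragraph{The annex.}
Annex slots are born one at a time, and each birth is a step of the $(p',q')$-schedule. The slots born during one block are stored contiguously and form a \emph{run}. Older runs are further to the right. Within a run, slots are ordered by the preorder position of their owner, and then by birth. Each list $E_v$ is ordered by birth. Consequently, the slots of $v$ in one run form an interval of $E_v$.

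\paragraph{The \Build\ operation.}
To build $v$, we first give it all annex slots owned in its subtree. These are contiguous within each run, and we reorder them by birth in place. For the root, we instead empty the annex, restart its schedule, and take the whole array as the tape. Either way the tape now has $N=|X_v|$ slots. We discard the old subtree and reset a counter of $v$ to zero.

If $N<16Ka$, then $v$ becomes a leaf with \emph{lifetime} $T_v=1$. Otherwise $T_v=\lfloor N/(16Ka)\rfloor$. We divide $X_v$ into $a$ groups of consecutive elements, of sizes $\lfloor N/a\rfloor$ or $\lceil N/a\rceil$, and divide the range of $v$ accordingly. Group $i$, of size $s$, is treated as follows.
\begin{enumerate}
\item Let $M=\lfloor s/g\rfloor$ and $J=\lfloor M/(2K)\rfloor$. If $J\ge1$, form $M$ disjoint pools of $g$ consecutive elements, and initialize Lemma~\ref{lem:pools}. Put one element of each assigned pool in $Z_i$, in sorted order. Tokens remain members of their pools. If $J=0$, there are no pools and $Z_i$ is empty.
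\item The other $s-J$ elements form $X_{v_i}$. Give $v_i$ a list $P_{v_i}$ of $s-J$ slots and an empty list $E_{v_i}$, and build it recursively.
\item Create junction $i$ of $v$, using Lemma~\ref{lem:junction} with $k=2$, $T=T_v$, and the $(p,q)$-schedule. Here $\Lambda_1$ is the list of tape positions before $W_i$, $\Lambda_2=P_{v_i}$, and $Z=Z_i$.
\end{enumerate}
Only elements of $X_v$ change cells, so \Build\ makes at most $N$ moves.

Claim~\ref{cl:params} below shows that Lemma~\ref{lem:junction}(c) applies. So the ordering kept by junction $i$ always has the form $\Lambda_1W_i$, and this defines $W_i$. A request to junction $i$ vacates the last position of this ordering, which we pass on as a request to junction $i+1$. Thus discarding the last slot of $P_{v_i}$ causes one request to each of the junctions $i,\dots,a$, and vacates the last slot of the tape of $v$.

\subsection{Handling Replacements}

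\paragraph{The \Exchange\ operation.}
$\Exchange(u,x,y)$ removes $x$ from $X_u$ and adds an element $y$ from the range of $u$.
\begin{enumerate}
\item \emph{Extract.} Descend from $u$. At an internal node $v$, remove $x$ from $X_v$, and from its pool at $v$ if it has one. If $x$ is a token of $v$, write another member $x'$ of that pool into its slot, and continue with $x'$ in place of $x$. Go to the child whose set contains the current element. At the leaf, remove the element and shift the later ones left, which vacates the last slot of the tape.
\item \emph{Route the hole.} Going up from this leaf to the root, discard the vacated slot and run the junctions of the parent as above. In the end, the last cell of the root's tape is vacated.
\item \emph{Insert.} This cell joins the annex as a new slot holding $y$. Its owner is the leaf whose range contains $y$. Add $y$ to $X_v$ for all $v$ from $u$ down to that leaf; it joins no pool of these nodes. Advance the schedule of the annex and put the new last run in the required order.
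\item \emph{Rebuild.} Increment the counter of every node on the paths from the root to the two leaves. Apply \Build\ to the highest nodes whose counters have reached their lifetimes. Leaves have lifetime $1$, so this covers both leaves.
\end{enumerate}

\paragraph{Token moves.}
A pool \emph{dies} when it is left with one element. Lemma~\ref{lem:pools} then reassigns some tokens, and each reassignment becomes a \emph{pending move} of the node. Suppose that a token $y$ in the list $Z_i$ of $v$ has to move to a pool $Q$. We choose $x\in Q$ that is not a token of $v$, write $x$ into the slot of $y$, and call $\Exchange(v_i,x,y)$. This changes neither $X_v$ nor the pools of $v$.

To replace $x$ by $y$ in the array, we call $\Exchange(\mathrm{root},x,y)$. Then, as long as there are pending moves, we perform one at a deepest node that has any. Building a node cancels the pending moves in its subtree.

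\subsection{Correctness}

Between two builds, a node $v$ takes part in at most $T_v$ exchanges. Each makes at most one request to each of its junctions, and removes at most one element from its pools.

\begin{claim}\label{cl:params}
For every group of an internal node $v$:
\begin{enumerate}[(i)]
\item initially $|P_{v_i}|\ge T_v$;
\item $T_v/(J+1)\le g$;
\item at most $J$ pools die.
\end{enumerate}
Moreover, the tree always has at most $d=O(\log_a n)$ levels.
\end{claim}

\begin{proof}
Since $s\ge N/(2a)$, we have $T_v\le s/(8K)$. As $s-J\ge s/2$, this gives (i). Part (ii) follows from $J+1\ge(M+1)/(2K)>s/(2Kg)$. If there are pools, then $M\ge s/(2g)$, so the number of deaths is at most $T_v/(g-1)\le s/(4Kg)\le M/(2K)$. This gives (iii).

Until $v$ is rebuilt, each child has at most $\lceil N/a\rceil+T_v\le\frac{17N}{16a}\le N/\sqrt a$ elements. This bounds the depth.
\end{proof}

So Lemmas~\ref{lem:junction} and~\ref{lem:pools} apply. By (i), the slot vacated by a child $v_i$ always belongs to $P_{v_i}$ and never to $E_{v_i}$, as Step~2 requires.

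\begin{claim}\label{cl:exchanges}
All choices in the algorithm can be made. The first $t$ replacements cause at most $2t$ exchanges, and every token list is sorted after each replacement.
\end{claim}

\begin{proof}
By the deepest-first rule, Step~1 only visits nodes without pending moves. At such a node, the tokens lie in distinct live pools, each with at least two elements. So the substitute $x'$ exists and is not a token of that node. In a token move, the target $Q$ is live and no other token is being moved to it. Hence $Q$ contains at most one token of $v$, and the required element $x$ exists.

An exchange removes at most $d$ elements from pools. Each death takes $g-1$ removals and causes $O(\log^2n)$ token moves. So at any moment, if $e$ exchanges have begun, at most $e\cdot O(\log^3n)/g\le e/2$ token moves have been created, provided that $\kappa$ is large. Every exchange comes from a replacement or a token move, so $e\le t+e/2$. In particular, each replacement terminates. At that point no move is pending, so the tokens of each list lie in distinct pools in increasing order.
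\end{proof}

\subsection{Cost Bound}

\begin{lemma}\label{lem:cost}
After each replacement, the array has $O(dp+p')$ crossings at every threshold.
\end{lemma}

\begin{proof}
Fix $z$, and regard it as lying just above all elements of value $z$. Let $w_1,\dots,w_h$, where $h\le d$, be the root-to-leaf path of nodes whose ranges contain $z$. The range of every other node is entirely low or entirely high.

\emph{The tapes.} Let $j<h$, and let $w_{j+1}$ be child $i$ of $w_j$. On the tape of $w_j$, everything before $W_i$ is low and everything after it is high. By Lemma~\ref{lem:junction}(b), $W_i$ consists of $O(p)$ intervals cut from $P_{w_{j+1}}$ and from three subsequences of the sorted list $Z_i$. By~\eqref{eq:cut},
\[
\cross_z(E_{w_j})+\cross_z(P_{w_j})\le\cross_z(E_{w_j}P_{w_j})\le\cross_z(P_{w_{j+1}})+O(p).
\]
The tape of $w_h$ is sorted, so summing over $j$ gives
\begin{equation}\label{eq:tapes}
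\cross_z(P_{w_1})+\sum_{j=1}^h\cross_z(E_{w_j})=O(dp).
\end{equation}

\emph{The annex.} Call $(w_j,R)$ an \emph{incidence} if $w_j$ owns a slot in the run $R$. The slots of $R$ owned by nodes off the path follow preorder, so their low elements precede their high elements. Each incidence inserts one interval of $E_{w_j}$ into this sequence. With $I$ incidences in total, the annex therefore has at most
\begin{equation}\label{eq:annex}
2p'+2I+\sum_{j=1}^h\cross_z(E_{w_j})
\end{equation}
crossings, including those between runs.

It remains to bound $I$. Number the exchanges, and let $\tau_j$ be the one in which $w_j$ was last built, directly or as part of an ancestor. The initial build has number $0$. Then $\tau_1\le\dots\le\tau_h$. Let $j\ge2$. A node keeps a newly acquired slot only if it is built in the same exchange, so every slot of $E_{w_j}$ was born by time $\tau_j$. Just after time $\tau_{j-1}$, the proper descendants of $w_{j-1}$ owned nothing, and ownership only passes upward. So every slot of $E_{w_j}$ was born in $(\tau_{j-1},\tau_j]$.

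These time intervals are disjoint, and so are the at most $p'$ blocks of the schedule. Hence at most $d+p'$ pairs of an interval and a block intersect, and $I\le d+p'$. The lemma now follows from~\eqref{eq:tapes} and~\eqref{eq:annex}.
\end{proof}

\subsection{Recourse Bound}

\begin{lemma}\label{lem:recourse}
After the initial build, the first $t$ replacements make $O((adq+q')t)$ moves.
\end{lemma}

\begin{proof}
By Claim~\ref{cl:exchanges}, it suffices to bound the amortized number of moves per exchange. Writing tokens and shifting within the leaf take $O(d+a)$ moves. Step~2 makes at most $ad$ junction requests, each of amortized cost $O(q)$. Step~3 has amortized cost $O(q')$. In Step~4, a node whose counter reaches $T_v$ has $O(aT_v)$ elements. So its rebuild costs $O(a)$ per increment, and an exchange makes at most $2d$ increments. None of these bounds has an additive term, so they remain valid when a structure is discarded early.
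\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial build involves only placeholders and incurs no recourse. Note that $1+\log_bg=O(\gamma)$.

For (i), take $a=b$ and eager schedules with base $b$. Then $d,p'=O(\log_bn)$, $p=O(\gamma)$, $q=O(b\gamma)$, and $q'=O(b\log_bn)$.

For (ii), take $a=2$ and lazy schedules with base $b$. Then $d,q'=O(\log n)$, $p=O(b\gamma)$, $q=O(\gamma)$, and $p'=O(b\log n)$.

In both cases, Lemmas~\ref{lem:cost} and~\ref{lem:recourse} give the stated bounds.
\end{proof}

\section{A Nearly Matching Lower Bound}\label{sec:lower}

\subsection{The instance}

Let $\varphi=(1+\sqrt5)/2$, and let $x_k$ be the fractional part of $k\varphi$. We first insert $x_1,\dots,x_n$. Then, for $k=1,\dots,n$, \emph{step $k$} deletes $x_k$ and inserts a new element of value $2$. This is a fixed sequence of $3n$ updates, and $\OPT\le2$ throughout. We use the standard bound
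\begin{equation}\label{eq:spread}
|x_i-x_j|\ge\frac1{3|i-j|}\qquad(i\ne j).
\end{equation}
To see it, let $k=|i-j|$ and let $h$ be the integer nearest to $k\varphi$. Then $|x_i-x_j|\ge|h-k\varphi|$. Also $|h-k\varphi|\cdot|h-k\varphi+\sqrt5k|=|h^2-hk-k^2|\ge1$, and the second factor is at most $3k$.

\subsection{The analysis}

Fix the random choices of the algorithm. Let $A_0$ be the array after the first $n$ insertions, and let $A_k$ be the array after step $k$. All these arrays are full. Step $k$ \emph{changes} a cell if the cell holds different elements in $A_{k-1}$ and $A_k$. The number $r_k$ of such cells is at most one plus the recourse of the step.

An \emph{edge} $e$ of an array joins the elements in two adjacent cells, and its length $|e|$ is their absolute difference. Consider the window of steps $s+1,\dots,s+t$, where $t<n$. Call a cell \emph{touched} if some step in the window changes it. Let $G(s,t)$ be the multigraph on elements formed by the edges of $A_s$ and of $A_{s+t}$ that involve a touched cell.

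\begin{claim}\label{cl:connected}
Every element deleted in the window is connected in $G(s,t)$ to an element of value $2$.
\end{claim}

\begin{proof}
Take a maximal interval of touched cells. Its occupants in $A_s$ form a path, and so do its occupants in $A_{s+t}$. If the interval has an untouched neighboring cell, then both paths are attached to the element in that cell. Otherwise the interval is the whole array, and the paths share an element because $t<n$. In both cases, all these occupants lie in one component.

Every component thus contains as many old occupants of touched cells as new ones. An element present in both arrays occupies a touched cell in both or in neither. So every component contains equally many deleted and inserted elements.
\end{proof}

\begin{lemma}\label{lem:window}
Every window satisfies $\sum_{e\in G(s,t)}\min\{1/t,|e|\}\ge1/6$.
\end{lemma}

\begin{proof}
For $s<k\le s+t$, let $f_k(y)=\max\{0,1-6t|y-x_k|\}$. By~\eqref{eq:spread}, these functions have disjoint supports. Since $f_k(x_k)=1$ and $f_k(2)=0$, Claim~\ref{cl:connected} gives
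\[
\sum_{\{y,y'\}\in G(s,t)}|f_k(y)-f_k(y')|\ge1.
\]
Now sum over the $t$ values of $k$. The supports are disjoint and each $f_k$ is $6t$-Lipschitz, so an edge $e$ contributes at most $\min\{2,6t|e|\}$ in total. Dividing by $6t$ proves the lemma.
\end{proof}

To add this inequality over all scales, define $F(\theta)=3+\log(1/\theta)$ for $0<\theta\le1$, and $F(\theta)=2/\theta$ for $\theta>1$. If $u$ runs over a positive geometric progression of ratio $2$, then summing geometric series gives
\begin{equation}\label{eq:geometric}
\sum_{u\ge\theta}\min\{1,1/u\}\le F(\theta),
\qquad
\sum_{u<\theta}\min\{1,u\}\le F(1/\theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor n/2\rfloor$ and $\theta=C/\rho$. Sum Lemma~\ref{lem:window} over $0\le s<m$ and all powers of two $t\le m$. The total is at least $(m\log m)/6$. Edges of length zero contribute nothing. Call any other edge of $G(s,t)$ \emph{long} if $t|e|\ge\theta$, and \emph{short} otherwise.

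\emph{Long edges are charged to the cost.} For each $t$, an edge of $A_k$ appears in at most two windows, those with $s=k$ and $s=k-t$. Its contribution to each is $|e|\min\{1,1/(t|e|)\}$. By~\eqref{eq:geometric} with $u=t|e|$, long edges contribute at most $2F(\theta)\sum_k\cost(A_k)$.

\emph{Short edges are charged to the recourse.} The \emph{events} of step $k$ are the edges of $A_{k-1}$ and of $A_k$ that involve a cell changed by that step. There are at most $4r_k$ of them. An edge of $G(s,t)$ taken from $A_s$ is an event of the first step in the window that changes one of its two cells. An edge taken from $A_{s+t}$ is an event of the last such step. Distinct edges of $G(s,t)$ give distinct events.

For each $t$, a step lies in at most $t$ windows. So an event $e$ is charged at most $\min\{1,t|e|\}$ at scale $t$, and only if $t|e|<\theta$. By~\eqref{eq:geometric}, short edges contribute at most $4F(1/\theta)\sum_kr_k$.

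Altogether,
\[
\frac{m\log m}{6}\le2F(\theta)\sum_{k=0}^n\cost(A_k)+4F(1/\theta)\sum_{k=1}^nr_k.
\]
In expectation, the two sums are at most $2C(n+1)$ and $n+3n\rho\le4n\rho$. Hence
\[
\log n=O\bigl(C\cdot F(C/\rho)+\rho\cdot F(\rho/C)\bigr).
\]
If $C\le\rho$, the first term is $C(3+\log(\rho/C))$ and the second is at most $3C$. The other case is symmetric. In both cases the right side is $O(\Phi(C,\rho))$.
\end{proof}

\section{Fully-Dynamic Sorting with Low Recourse}\label{sec:lowrec}

In this section we prove Theorem~\ref{thm:lowrec}. Set
\[
b=\lfloor(C/\log^3n)^{1/3}\rfloor,\qquad d=1+\lceil\log_bn\rceil,\qquad g=\lceil\log^2n\rceil.
\]
Since $C\ge\log^{3+\delta}n$, we have $\log b=\Omega(\log C)=\Omega(\log\log n)$. So it suffices to achieve $O(b^3\log^3n)$ crossings with $O(d)$ amortized moves. This larger budget for crossings allows a single junction per node and a separate tree per block.

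\subsection{Shrinking Trees}

\begin{lemma}\label{lem:shrinking}
Up to $n$ elements can be stored on a tape of equally many slots so that any element can be removed, with each removal vacating the last slot. After the initial arrangement, the first $t$ removals make $O(dt)$ moves. The tape always has $O(db^2\log n\log\log n)$ crossings at every threshold.
\end{lemma}

\begin{proof}
A node with at most one element is a leaf. A node with $N\ge2$ elements forms $M=\lfloor N/g\rfloor$ pools of $g$ consecutive elements. It takes $J=\lfloor M/4\rfloor$ tokens from distinct pools. The list $Z$ of their slots is managed as an array of size $J$ by the structure of Section~\ref{sec:tree}, with arity and base $2$. There, the value of a token is taken to be the index of its pool.

The other elements are split evenly into $b$ groups of consecutive elements, some possibly empty, which are stored recursively. There are at most $d$ levels. One junction arranges the $b$ child tapes and $Z$ on the tape of the node. After $T=\lceil N/4\rceil$ removals, the node is rebuilt on its current tape. Since $T/(J+1)\le4g$, the lazy schedule with base $b$ gives this junction $p=O(b)$ and $q=O(1)$.

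To remove $x$, we descend as in Step~1 of \Exchange, and then run the junctions on the way up. There is one new case, in which $x$ is a token and also the last element of its pool. We then choose $x'$ from a nonempty pool without a token, replace $x$ by $x'$ in the structure managing $Z$, and continue the descent with $x'$. Such a pool exists. Indeed, $J\ge1$ implies $N\le5Mg/4$, so at most $T/g\le N/(2g)\le5M/8$ pools ever become empty, and $5M/8+J<M$.

At each node, substitution, the junction, and rebuilding take $O(1)$ amortized moves per removal. A replacement in $Z$ takes $O(\log n\log\log n)=O(g)$ amortized moves, which we charge to the $g$ removals that emptied the pool. The total is $O(d)$ per removal.

Now fix a threshold. At most one pool of a node has both low and high elements, and it contains at most one token. So $Z$ has $O(\log n\log\log n)$ crossings by Lemma~\ref{lem:cost}, and so does each of its subsequences. Likewise, at most one child has both low and high elements. By Lemma~\ref{lem:junction}(b) and~\eqref{eq:cut}, each level adds $O(b\log n\log\log n+b^2)$ crossings.
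\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:lowrec}]
Initially, and after every $n$ replacements, we build one shrinking tree on the whole array and call it tree $0$. This costs $O(1)$ amortized moves. In between, each replacement is a step of the lazy schedule with base $b$. Let its blocks be $B_1,\dots,B_r$, where $r=O(bd)$. Tree $j$ stores the surviving elements inserted during $B_j$.

A replacement removes the old element from its tree and puts the new one in the vacated cell. The schedule then forms a new last block $B_j$. The surviving elements inserted during $B_j$ occupy exactly the cells that trees $0,\dots,j-1$ vacated during $B_j$, because those trees filled the array when $B_j$ began. The vacated cells form one suffix of each of their tapes at that time. We concatenate these $j$ suffixes into a tape and build tree $j$ on it, with at most $|B_j|$ moves. By Lemmas~\ref{lem:schedule} and~\ref{lem:shrinking}, the amortized recourse is $O(d)$.

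Suppose that when $B_j$ began, the array was a concatenation of $\pi$ intervals of the tapes of trees $0,\dots,j-1$. Cutting each tape at the start of its vacated suffix shows that, when $B_j$ ends, the array consists of at most $\pi+j$ intervals of the tapes of trees $0,\dots,j$. By induction, the current array consists of $O(r^2)$ tape intervals. By~\eqref{eq:cut}, the number of crossings is
\[
O(r^2+rdb^2\log n\log\log n)=O(b^3d^2\log n\log\log n)=O(b^3\log^3n),
\]
where the last step uses $d=O(\log n/\log\log n)$.
\end{proof}

\section{Closing Remarks}

We have shown that the condition $\Phi(C,\rho)=\Omega(\log n)$ describes the achievable pairs in fully-dynamic sorting up to $O(\log\log n)$ factors. It does so up to constant factors once the recourse is at least $\log^{1+\delta}n$ or the ratio is at least $\log^{3+\delta}n$.

The main remaining question is whether ratio $O(\log n)$ and recourse $O(\log n)$ can be achieved together. Our construction loses a $\log\log n$ factor at that point because each node can spare only an inverse poly-logarithmic fraction of its elements as tokens. Our recourse bounds are also amortized, so the question of worst-case recourse from~\cite{ABD26} remains open.

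\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Write $t=\sum_{j<\ell}c_jb^j$ in base $b$. For each $j$ in decreasing order with $c_j>0$, the eager schedule has one block of length $c_jb^j$, and the lazy schedule has $c_j$ blocks of length $b^j$. This gives at most $\ell$ and $b\ell$ blocks, respectively.

Let $j$ be the position of the lowest nonzero digit of $t$. Step $t$ forms a last block of length less than $b^{j+1}$ in the eager schedule, and of length $b^j$ in the lazy one. All earlier blocks are unchanged. Among the first $t$ steps, at most $t/b^j$ have their lowest nonzero digit in position $j$. Summing over $j$ gives total lengths at most $b\ell t$ and $\ell t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
For the lower bound in (a), either $C>\rho\ge\log n$, or Theorem~\ref{thm:lower} gives $C\log(2\rho)=\Omega(\log n)$. The lower bound in (b) is symmetric.

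For the upper bound in (a), use Theorem~\ref{thm:main}(i) with $b=\lfloor\sqrt{\rho/\log n}\rfloor$. Then $\log b=\Omega(\log\rho)$ and $\gamma=O(1)$. The upper bound in (b) is Theorem~\ref{thm:lowrec}.

For (c), let $\lambda=\max\{C,\rho\}/\min\{C,\rho\}$, so that $\log n=O(\min\{C,\rho\}\log(2\lambda))$. There are three cases.
\begin{itemize}
\item If $C\le\rho$, use Theorem~\ref{thm:main}(i) with $b=\min\{n,\max\{2,\lfloor\sqrt\lambda\rfloor\}\}$. Then $\log_bn=O(C)$, $b^2=O(\lambda)$, and $\gamma=O(\log\log n)$.
\item If $C>\rho$ and $\lambda\ge\log^4n$, use Theorem~\ref{thm:lowrec} with ratio $\min\{\lambda,n\}\le C$. The recourse is $O(\rho)$.
\item Otherwise, use Theorem~\ref{thm:main}(ii) with $b=\max\{2,\lfloor\lambda\rfloor\}$. The recourse is $O(\gamma\rho\log b)=O(\rho\log\log n)$, and the bound on the ratio is larger by a factor of $b=O(\lambda)$.\qedhere
\end{itemize}
\end{proof}

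\end{document}
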